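\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\sl #2}\par\medskip}
\newcommand{\mult}{\mathfrak{mult}}
\newcommand{\tr}{{}^t\!}

\begin{document}

\title{A short proof of Waldspurger's maximality theorem for generalized Springer representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Introduction}

\medskip

Fix an integer $N\geq1$. Let ${\bf P}$ be the set of pairs $(\lambda,\epsilon)$ in which $\lambda$ is a partition of $2N$ whose odd parts have even multiplicity, and $\epsilon$ assigns a sign to each distinct nonzero even part of $\lambda$. This set indexes the pairs $(C,{\cal E})$, where $C$ is a unipotent class of $Sp(2N,\mathbb C)$ and ${\cal E}$ is an irreducible equivariant local system on $C$. Closure of classes corresponds to dominance of partitions. Lusztig's generalized Springer correspondence \cite{L1} attaches to $(\lambda,\epsilon)$ an integer $k\geq0$ and an irreducible representation $\rho(\lambda,\epsilon)$ of the hyperoctahedral group $W_n$, where $n=N-k(k+1)/2\geq0$. Each such representation arises exactly once.

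If $(\lambda,\epsilon)$ and $(\lambda',\epsilon')$ index $(C,{\cal E})$ and $(C',{\cal E}')$, put
$$\mult(\lambda,\epsilon;\lambda',\epsilon')=\sum_i\,[\,{\cal H}^{2i}IC(\bar C',{\cal E}')|_C:{\cal E}\,].$$
By \cite[\S24]{L2}, this vanishes unless the two pairs have the same $k$. So we can form the representation $\bigoplus\mult(\lambda,\epsilon;\lambda',\epsilon')\rho(\lambda',\epsilon')$ of $W_n$. Its lowest constituent is $\rho(\lambda,\epsilon)$. Waldspurger \cite{W1} proved that it also has a highest one when the parts of $\lambda$ are even.

\stmt{Theorem (maximality)}{Let $(\lambda,\epsilon)\in{\bf P}$, all parts of $\lambda$ being even. Exactly one pair $(\lambda^{max},\epsilon^{max})\in{\bf P}$ satisfies:

(i) $\mult(\lambda,\epsilon;\lambda^{max},\epsilon^{max})=1$;

(ii) every other pair $(\lambda',\epsilon')$ with $\mult(\lambda,\epsilon;\lambda',\epsilon')\neq0$ has $\lambda'<\lambda^{max}$.}

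Tensoring with the sign character of $W_n$ defines an involution $(\lambda,\epsilon)\mapsto{}^s(\lambda,\epsilon)$ of ${\bf P}$ that preserves $k$. It does not reverse the order in general, so the second theorem of \cite{W1} is not a formal consequence of the first.

\stmt{Theorem (minimality)}{Under the same hypothesis, exactly one pair $(\lambda^{min},\epsilon^{min})\in{\bf P}$ satisfies:

(i) $\mult(\lambda,\epsilon;{}^s(\lambda^{min},\epsilon^{min}))=1$;

(ii) every other pair $(\lambda',\epsilon')$ with $\mult(\lambda,\epsilon;{}^s(\lambda',\epsilon'))\neq0$ has $\lambda'>\lambda^{min}$.

Moreover ${}^s(\lambda^{min},\epsilon^{min})=(\lambda^{max},\epsilon^{max})$.}

These theorems were proved with a view to wave front sets of $p$-adic representations \cite{W2}. La obtained orthogonal analogues \cite{La1} and removed the parity hypothesis \cite{La2}; both papers rely on the results of \cite{W1}. We give a short proof of the two theorems. It uses Lusztig's description of the correspondence, his orthogonality relation, and standard identities for Schur functions. No result of \cite{W1} is assumed.

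The proof in \cite{W1} estimates the sum of the $c$ largest entries of a symbol. This quantity mixes the two rows of the symbol, and keeping track of it through an induction takes most of that paper. We estimate instead, for a constituent labelled by $(\nu,\mu)$, each of the sums
$$\nu_1+\dots+\nu_a+\mu_1+\dots+\mu_b .$$
The sharp bound is the score $F_w(a,b)$ of a game with $a+b$ tokens, played along a word $w$ read from $(\lambda,\epsilon)$. The bound and its equality case are proved by adding one letter at a time. Symbols are brought in only afterwards, when we maximize over $a+b=c$. The best choice of $(a,b)$ is read from the range of a walk, and the same choice serves for both theorems.

Several ingredients come from earlier work. The formula for the multiplicities in 3.2 is due to Shoji \cite{S}, and to Waldspurger in the generality needed here. We reprove it by Shoji's method of two triangularity properties, each of which becomes a short induction. Our operators are those of Orr and Shimozono \cite{OS} for the cyclic quiver with two vertices; they generalize operators of Jing \cite{J} and Garsia \cite{Ga}. The recursion they express, and the step from $\xi'$ to $\xi$ in 2.1, appear in other notation in \cite[4.2 and 2.3]{W1}. The use of two kinds of symbols is Waldspurger's idea, and Lemma 3.1 condenses his arguments in \cite[5.5(1) and 5.6]{W1}. The game resembles the finite carrier of the box-ball system \cite{TM}, and the bound is in the spirit of Greene's theorem \cite{Gr}.

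Section 1 defines the game and the operators. Section 2 contains the combinatorial argument. Section 3 links it to intersection cohomology and proves the theorems. Section 4, which is not needed for the theorems, gives closed formulas for $\lambda^{max}$ and $\lambda^{min}$.

\section{Definitions}

\subsection{Partitions and symbols}

Partitions are padded with infinitely many zeros, and $\tr\kappa$ is the transpose of $\kappa$. For a weakly decreasing sequence $x=(x_1,x_2,\dots)$, put $S_c(x)=x_1+\dots+x_c$. We write $x\leq y$ if $S_c(x)\leq S_c(y)$ for all $c$. A multiset is identified with its decreasing enumeration, and $\sqcup$ denotes the union of multisets.

For a bipartition $\xi=(\nu,\mu)$ and $a,b\geq0$, put
$$|\xi|=|\nu|+|\mu|,\qquad S_{a,b}(\xi)=S_a(\nu)+S_b(\mu).$$
Throughout, $(p,q)$ is either $(1,2)$ or $(2,1)$. For integers $u,v$, define
$$\Lambda^{u,v}_{p,q}(\xi)=\{p\nu_i+u-qi\}_{i\geq1}\sqcup\{p\mu_i+v-qi\}_{i\geq1}.$$
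The two families on the right are decreasing. Hence
\begin{equation}\tag{1}
S_c(\Lambda^{u,v}_{p,q}(\xi))=\max_{a+b=c}\bigl(pS_{a,b}(\xi)+E^{u,v}_q(a,b)\bigr),
\end{equation}
where $E^{u,v}_q(a,b)=\sum_{i=1}^a(u-qi)+\sum_{i=1}^b(v-qi)$.

\subsection{Words and the function $F_w$}

A {\it letter} is a pair $(\sigma,m)$ consisting of a sign $\sigma=\pm1$ and an integer weight $m\geq0$. A {\it word} is a finite sequence $w=(\sigma_1,m_1)\cdots(\sigma_l,m_l)$ in which the weights of the letters of each sign decrease weakly. Put $|w|=\sum m_j$. The {\it walk} of $w$ is the sequence $h_j=\sigma_1+\dots+\sigma_j$, for $0\leq j\leq l$.

Put $a$ tokens in a first box and $b$ tokens in a second, and read $w$ from left to right. A letter $(+,m)$ moves a token from the first box to the second and scores $m$. A letter $(-,m)$ moves a token the other way and scores $m$. If the required token is missing, the letter is skipped and scores nothing. Let $F_w(a,b)$ be the total score. Thus, if $w=(+,m)w'$,
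\begin{equation}\tag{1}
F_w(0,b)=F_{w'}(0,b),\qquad F_w(a,b)=m+F_{w'}(a-1,b+1)\quad\text{for }a\geq1.
\end{equation}
As long as the walk stays in $[-b,a]$, no letter is skipped, and the boxes hold $a-h_j$ and $b+h_j$ tokens.

\stmt{Lemma}{Let $a\geq1$ and $b\geq0$. The difference $F_w(a,b)-F_w(a-1,b+1)$ is $0$ if the walk stays in $[-b,a-1]$. Otherwise it is $\sigma_jm_j$, where $j$ is the first index with $h_j\notin[-b,a-1]$.}

Proof. Play the two games side by side. Neither skips a letter while the walk is in $[-b,a-1]$. If $h_j=a$, the game started at $(a,b)$ plays the $j$-th letter and the other skips it. If $h_j=-b-1$, the reverse happens. In both cases the two games are then in the same position, so they agree from there on. $\square$

\medskip

If $w=(+,m)w'$ and $a\geq1$, the lemma gives $F_{w'}(a,b)-F_{w'}(a-1,b+1)\leq m$, since the $+$ letters of $w'$ have weight at most $m$. With (1), we get
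\begin{equation}\tag{2}
F_{w'}(a,b)\leq F_w(a,b)\quad\text{for all }a,b\geq0.
\end{equation}

\subsection{The functions $K_w$}

We work with symmetric functions in two alphabets $X,Y$ over $\mathbb Q[t,t^{-1}]$. The products of Schur functions $s_\xi=s_\nu[X]s_\mu[Y]$ form a basis, which we declare orthonormal. We say that $\xi$ {\it occurs} in $f$ if the coefficient of $s_\xi$ in $f$ is nonzero. Brackets denote plethystic substitution. For instance, the power sums satisfy $P_i[X-tY]=P_i[X]-t^iP_i[Y]$. Put $\Omega[Z]=\exp\sum_{i\geq1}P_i[Z]/i$.

Define operators $H_m^+$ by
$$\sum_{m\in\mathbb Z}z^mH^+_mf=\Omega[zX]\,f[X-z^{-1},Y+tz^{-1}],$$
and define $H^-_m$ by exchanging $X$ and $Y$. For a word $w$, put
$$K_w=H^{\sigma_1}_{m_1}\cdots H^{\sigma_l}_{m_l}\,1 .$$
This is homogeneous of degree $|w|$.

For a partition $\nu'$, Bernstein's formula \cite[I.5, Example 29]{M} reads
$$\Omega[zX]\,s_{\nu'}[X-z^{-1}]=\sum_{e\in\mathbb Z}z^es_{(e,\nu')}[X],$$
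where $s_{(e,\nu')}$ is the Jacobi--Trudi determinant of the sequence $(e,\nu'_1,\nu'_2,\dots)$. Reordering its rows shows that it is either zero or $(-1)^rs_\nu$, where $r\geq0$ is the unique integer for which
$$\nu=(\nu'_1-1,\dots,\nu'_r-1,\ e+r,\ \nu'_{r+1},\nu'_{r+2},\dots)$$
is a partition. In the latter case,
\begin{equation}\tag{1}
S_a(\nu)=S_a(\nu')-a\quad\text{if }a\leq r,\qquad S_a(\nu)=e+S_{a-1}(\nu')\quad\text{if }a>r.
\end{equation}

Let $\xi'=(\nu',\mu')$. The branching rule \cite[I.5]{M}, applied to $s_{\mu'}[Y+tz^{-1}]$, gives
\begin{equation}\tag{2}
H^+_ms_{\xi'}=\sum_\mu t^d\,s_{(m+d,\nu')}[X]\,s_\mu[Y].
\end{equation}
Here $\mu$ runs over the partitions with $\mu'_1\geq\mu_1\geq\mu'_2\geq\mu_2\geq\cdots$, and $d=|\mu'|-|\mu|$. These inequalities imply
\begin{equation}\tag{3}
S_b(\mu)\leq S_b(\mu'),\qquad d+S_b(\mu)=|\mu'|-\sum_{i>b}\mu_i\leq S_{b+1}(\mu').
\end{equation}
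A nonzero term of (2) has the form $(-1)^rt^ds_\xi$ with $\xi=(\nu,\mu)$, and we then write $\xi'\to\xi$. Different terms give different $\xi$.

All our constructions are symmetric under the simultaneous exchange of $+$ and $-$, of $X$ and $Y$, of $\nu$ and $\mu$, of $a$ and $b$, and of $u$ and $v$. In an induction on the length of a nonempty word, we may therefore assume that $w=(+,m)w'$.

\section{Multiplicities}

\subsection{The main proposition}

A {\it path} is an infinite sequence of points of $\mathbb N^2$ that starts at $(0,0)$, has steps $(1,0)$ or $(0,1)$, and has both coordinates unbounded. A bipartition $\xi$ is {\it tight} for $w$ at $(a,b)$ if $S_{a,b}(\xi)=F_w(a,b)$. The values of $S_{a,b}(\xi)$ along a path determine $\xi$, so at most one bipartition is tight on a given path.

\stmt{Proposition}{Let $w$ be a word.

(i) If $\xi$ occurs in $K_w$, then $S_{a,b}(\xi)\leq F_w(a,b)$ for all $a,b\geq0$.

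(ii) For every path $\pi$, there is a bipartition that is tight on $\pi$. Its coefficient in $K_w$ is a power of $t$.}

Proof. For the empty word, $K_w=1$ and $F_w=0$, and both assertions hold. Let $w=(+,m)w'$ and argue by induction. Suppose that $\xi'$ occurs in $K_{w'}$ and that $\xi'\to\xi$. By 1.3(1), 1.3(3), 1.2(1) and 1.2(2),
\begin{align}
S_{a,b}(\xi)&\leq S_{a,b}(\xi')-a\leq F_{w'}(a,b)-a\leq F_w(a,b)-a&&\text{if }a\leq r,\tag{1}\\
S_{a,b}(\xi)&\leq m+S_{a-1,b+1}(\xi')\leq m+F_{w'}(a-1,b+1)=F_w(a,b)&&\text{if }a>r.\tag{2}
\end{align}
This proves (i).

For (ii), let the first step $(1,0)$ of $\pi$ go from $(0,b_0)$ to $(1,b_0)$. Let $\pi'$ be the path obtained by changing this step into $(0,1)$. Its points are the $(0,b)$ with $b\leq b_0$, and the $(a-1,b+1)$ with $(a,b)\in\pi$ and $a\geq1$.

Suppose that the bipartition $\xi$ above is tight on $\pi$. Then (1) cannot hold at $(1,b_0)$, so $r=0$. We thus have equality throughout (1) at the points of $\pi$ with $a=0$, and throughout (2) at its other points. Hence $\xi'$ is tight for $w'$ on $\pi'$. By induction there is exactly one such $\xi'$, and its coefficient in $K_{w'}$ is a power of $t$. It remains to find, for this $\xi'=(\nu',\mu')$, a term $\xi'\to\xi$ with $\xi$ tight on $\pi$. That term will be the only contribution to the coefficient of $s_\xi$, and its sign is $+$ because $r=0$.

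Let $\mu$ be obtained from $\mu'$ by deleting the part $d=\mu'_{b_0+1}$. This $\mu$ indexes a term of 1.3(2). By (i) for $w'$ and the tightness of $\xi'$ at $(0,b_0+1)$,
$$\nu'_1+S_{b_0}(\mu')\leq F_{w'}(1,b_0)\leq F_w(1,b_0)=m+F_{w'}(0,b_0+1)=m+S_{b_0+1}(\mu').$$
So $\nu'_1\leq m+d$, the sequence $\nu=(m+d,\nu')$ is a partition, and $\xi'\to\xi=(\nu,\mu)$. We have $S_{0,b}(\xi)=S_{0,b}(\xi')$ for $b\leq b_0$, and $S_{a,b}(\xi)=m+S_{a-1,b+1}(\xi')$ for $a\geq1$ and $b\geq b_0$. By 1.2(1), $\xi$ is tight on $\pi$. $\square$

\subsection{The highest term}

Fix integers $u,v$. Call a bipartition $\xi_0=(\alpha,\beta)$ {\it regular} for $(u,v)$ if the terms of $\Lambda=\Lambda^{u,v}_{1,2}(\xi_0)$ are distinct. In that case list them in decreasing order. Replace each term $\alpha_i+u-2i$ by the letter $(+,\alpha_i)$ and each term $\beta_i+v-2i$ by the letter $(-,\beta_i)$, and stop after the last letter of nonzero weight. We call the result $w$ the {\it word of} $\xi_0$. It satisfies $|w|=|\xi_0|$.

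\stmt{Proposition}{Let $w$ be the word of a regular bipartition. There is a bipartition $\xi^*$, whose coefficient in $K_w$ is a power of $t$, such that every other $\xi$ occurring in $K_w$ satisfies
$$\Lambda^{u,v}_{p,q}(\xi)<\Lambda^{u,v}_{p,q}(\xi^*)\quad\text{for both }(p,q)=(1,2)\text{ and }(p,q)=(2,1).$$}

Proof. Let ${\cal R}$ be the set of $(a,b)$ such that $\{h_0,\dots,h_j\}=\{-b,\dots,a\}$ for some $j$. The range of the walk grows by one point at a time, so ${\cal R}$ is an initial segment of a path. Let $(a_*,b_*)$ be its last point. Extend ${\cal R}$ to a path in any way, and let $\xi^*$ be the bipartition that is tight on this path. By Proposition 2.1, its coefficient in $K_w$ is a power of $t$.

Let ${\cal Q}$ be the quadrant $a\geq a_*$, $b\geq b_*$. No letter is skipped when the game starts in ${\cal Q}$, so $F_w=|w|$ there. A bipartition of $|w|$ that is tight at $(a_*,b_*)$ is therefore tight on all of ${\cal Q}$. Consequently:

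\smallskip
(1) $\xi^*$ is tight on ${\cal R}\cup{\cal Q}$, and it is the only bipartition of $|w|$ that is tight on ${\cal R}$.
\smallskip

Now fix $(p,q)$ and put $\Phi(a,b)=pF_w(a,b)+E^{u,v}_q(a,b)$. We claim:

\smallskip
(2) if $a\geq1$ and the walk first leaves $[-b,a-1]$ at time $j$, then $\Phi(a,b)-\Phi(a-1,b+1)$ is nonzero and has the sign $\sigma_j$.
\smallskip

By Lemma 1.2, this difference equals $p\sigma_jm_j+u-v-q(a-1-b)$. By symmetry, assume that $\sigma_j=+$, so that $h_j=a$. The first $j$ letters then consist of $i$ letters $+$ and $i-a$ letters $-$, for some $i$. The $j$-th term of $\Lambda$ is $m_j+u-2i$. It exceeds the later term $\beta_{i-a+1}+v-2(i-a+1)$, and $\beta_{i-a+1}\geq0$. Hence
$$pm_j+u-v\ \geq\ m_j+u-v\ >\ 2(a-1)\ \geq\ q(a-1-b),$$
which proves (2). We deduce:

\smallskip
(3) a point where $\Phi$ attains its maximum on a line $a+b=c$ lies in ${\cal R}\cup{\cal Q}$.
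\smallskip

Indeed, let $(a,b)$ be such a point outside ${\cal Q}$. The walk leaves $[-b,a]$, for the first time at some $j$. By symmetry, assume that $h_j=a+1$. If the walk has not visited $-b$ before time $j$, then $b\geq1$ and $j$ is also its first exit from $[-b+1,a]$. Then (2) gives $\Phi(a+1,b-1)>\Phi(a,b)$, a contradiction. So $\{h_0,\dots,h_{j-1}\}=\{-b,\dots,a\}$, and $(a,b)\in{\cal R}$.

Let $\xi$ occur in $K_w$. By 1.1(1) and Proposition 2.1(i),
\begin{equation}\tag{4}
S_c(\Lambda^{u,v}_{p,q}(\xi))\leq\max_{a+b=c}\Phi(a,b),
\end{equation}
with equality if and only if $\xi$ is tight at some point where the maximum is attained. By (1) and (3), equality holds for $\xi^*$ and all $c$. Thus $\Lambda^{u,v}_{p,q}(\xi)\leq\Lambda^{u,v}_{p,q}(\xi^*)$. For $c\leq a_*+b_*$, the only point of ${\cal R}\cup{\cal Q}$ on the line $a+b=c$ is that of ${\cal R}$. So if equality holds in (4) for all $c$, then $\xi$ is tight on ${\cal R}$, and $\xi=\xi^*$ by (1). $\square$

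\subsection{Two triangularity properties}

Define a ring homomorphism $\phi$ by $(\phi f)[X,Y]=f[X-tY,Y-tX]$.

\stmt{Proposition}{Let $\xi_0$ be regular for $(u,v)$, with word $w$, and put $\Lambda=\Lambda^{u,v}_{1,2}(\xi_0)$. Let $V$ be the span of the $s_\xi$ with $|\xi|=|\xi_0|$ and $\Lambda^{u,v}_{1,2}(\xi)\leq\Lambda$. Then

(i) $K_w-s_{\xi_0}$ is orthogonal to $V$;

(ii) $\phi K_w\in V$.}

Proof. We omit the subscripts $1,2$. Both assertions hold for the empty word. Let $w=(+,m)w'$ and $\xi_0=(\alpha,\beta)$, so that $m=\alpha_1$ and $\Lambda_1=m+u-2$. The bipartition $\xi'_0=((\alpha_2,\alpha_3,\dots),\beta)$ is regular for $(u-2,v)$ and has word $w'$. Indeed $\Lambda^{u-2,v}(\xi_0')$ is the sequence $\Lambda'=(\Lambda_2,\Lambda_3,\dots)$. We assume the proposition for $\xi_0'$.

(i) Suppose that $\xi'$ occurs in $K_{w'}$, that $\xi'\to\xi$, and that $\Lambda^{u,v}(\xi)\leq\Lambda$. Comparing first terms gives $\nu_1\leq m$. On the other hand, $\nu_1\geq\nu_{r+1}=m+d+r$. So $d=r=0$ and $\xi=((m,\nu'),\mu')$, and $\Lambda^{u,v}(\xi)$ consists of $\Lambda_1$ followed by $\Lambda^{u-2,v}(\xi')$. Thus $\Lambda^{u-2,v}(\xi')\leq\Lambda'$. By induction $\xi'=\xi_0'$, whence $\xi=\xi_0$. Conversely, the term $\xi_0'\to\xi_0$ is present and contributes the coefficient $1$.

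(ii) Applying $\phi$ to the definition of $H_m^+$ gives
$$\sum_m z^m\phi H^+_mf=\Omega[zX]\,\Omega[-tzY]\,(\phi f)[X-z^{-1},Y].$$
By Bernstein's formula and Pieri's rule \cite[I.(5.17)]{M}, $\phi K_w$ is therefore the image of $\phi K_{w'}$ under the linear map
$$s_{(\nu',\mu')}\longmapsto\sum_\mu(-t)^d\,s_{(m-d,\nu')}[X]\,s_\mu[Y].$$
Here $\mu$ runs over the partitions with $\mu_i-\mu'_i\in\{0,1\}$ for all $i$, and $d=|\mu|-|\mu'|$. In particular $S_b(\mu)\leq S_b(\mu')+\min(b,d)$.

Let $\xi'$ occur in $\phi K_{w'}$, and let $\xi$ come from a nonzero term of this sum. Put
$$T(a,b)=S_{a,b}(\xi)+E_2^{u,v}(a,b),\qquad T'(a,b)=S_{a,b}(\xi')+E_2^{u-2,v}(a,b).$$
By induction, $T'(a,b)\leq S_{a+b}(\Lambda')$. Let $c=a+b$ and apply 1.3(1) with $e=m-d$. If $a\leq r$, then
$$T(a,b)\leq T'(a,b)+2a-a+b\leq S_c(\Lambda')+c\leq S_c(\Lambda),$$
because $\Lambda_{j+1}+1\leq\Lambda_j$ for all $j$. If $a>r$, then
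$$T(a,b)\leq(m-d+u-2)+T'(a-1,b)+d\leq\Lambda_1+S_{c-1}(\Lambda')=S_c(\Lambda).$$
By 1.1(1), $\Lambda^{u,v}(\xi)\leq\Lambda$. $\square$

\section{Extremal constituents of Lusztig's representation}

\subsection{The generalized Springer correspondence}

Fix $k\geq0$ with $n=N-k(k+1)/2\geq0$. From now on $(u,v)=(k+1,-k)$, and we omit these superscripts. The irreducible characters $\rho_\xi$ of $W_n$ are indexed by the bipartitions $\xi=(\nu,\mu)$ of $n$. We have $sgn\otimes\rho_\xi=\rho_{{}^s\xi}$, where ${}^s\xi=(\tr\mu,\tr\nu)$. Write $(\lambda(\xi),\epsilon(\xi))$ for the element of ${\bf P}$ that corresponds to $\rho_\xi$, and $(C_\xi,{\cal E}_\xi)$ for the associated class and local system.

We recall what we need of Lusztig's description \cite[\S\S11--12]{L1}. Let $\lambda=\lambda(\xi)$ and take $L$ large. Split the integers $\lambda_j+2L-j$, for $1\leq j\leq2L$, into even ones $2z_1>\dots>2z_L$ and odd ones $2z'_1+1>\dots>2z'_L+1$. The entries of the symbol are $0$, the $z_i+L+1-i$ and the $z'_i+L+2-i$. The signs $\epsilon(\xi)$ only decide how they are shared between the two rows. After subtracting $2L+1$, these entries are the first $2L+1$ terms of $\Lambda_{1,2}(\xi)$.

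Group the odd parts of $\lambda$ into pairs of consecutive equal parts. An even part $\lambda_j$ gives an integer $\lambda_j+2L-j$ with the parity of $j$, and a pair of odd parts gives one integer of each parity. So an even part $\lambda_j$ produces the term $\lambda_j/2-j$, and an odd pair $\lambda_j=\lambda_{j+1}$ produces the term $(\lambda_j-1)/2-j$ twice. In other words,
\begin{equation}\tag{1}
\Lambda_{1,2}(\xi)_j=(\lambda_j+\delta_j)/2-j,
\end{equation}
where $\delta_j$ is $0$ on even parts, $-1$ on the first member of an odd pair and $+1$ on the second. In particular, $\xi$ is regular if and only if all parts of $\lambda(\xi)$ are even.

\stmt{Lemma}{Let $\xi,\xi'$ be bipartitions of $n$.

(i) $\Lambda_{1,2}(\xi)\leq\Lambda_{1,2}(\xi')$ if and only if $\lambda(\xi)\leq\lambda(\xi')$.

(ii) $\Lambda_{2,1}(\xi)\leq\Lambda_{2,1}(\xi')$ if and only if $\lambda({}^s\xi)\geq\lambda({}^s\xi')$.}

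Proof. Put $\lambda=\lambda(\xi)$ and $\lambda'=\lambda(\xi')$.

(i) By (1), $S_c(\Lambda_{1,2}(\xi))=\lfloor S_c(\lambda)/2\rfloor-c(c+1)/2$. This proves ``if''. Conversely, $\Lambda_{1,2}(\xi)\leq\Lambda_{1,2}(\xi')$ gives $S_c(\lambda)\leq S_c(\lambda')$ whenever $S_c(\lambda)$ is even. If $S_c(\lambda)$ is odd, then $\lambda_c=\lambda_{c+1}$ and both $S_{c\pm1}(\lambda)$ are even. So
$$2S_c(\lambda)=S_{c-1}(\lambda)+S_{c+1}(\lambda)\leq S_{c-1}(\lambda')+S_{c+1}(\lambda')\leq2S_c(\lambda').$$

(ii) For a partition $\kappa$ and an integer $x$, let $B(\kappa,x)$ be the set $\{\kappa_i+x-i\}_{i\geq1}$. The map $y\mapsto-1-y$ sends its complement in $\mathbb Z$ onto $B(\tr\kappa,-x)$, by \cite[I.(1.7)]{M}. Consider the multiset of all $y$ and $y-1$, for $y$ in $\Lambda_{1,2}(\xi)$. Computing it from (1) and from the definition gives
$$B(\lfloor\lambda/2\rfloor,0)\sqcup B(\lceil\lambda/2\rceil,-1)=B(\nu\sqcup\nu,k)\sqcup B(\mu\sqcup\mu,-k-1),$$
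where the rounding is done part by part. Take complements in $\mathbb Z\sqcup\mathbb Z$ and apply $y\mapsto-1-y$. We obtain
$$\{\tr\lambda_{2j}-j\}\sqcup\{\tr\lambda_{2j-1}+1-j\}=\{2\,\tr\nu_j-k-j\}\sqcup\{2\,\tr\mu_j+k+1-j\},$$
with $j\geq1$ in each set. The left side is the decreasing sequence $(\tr\lambda_j-\lfloor j/2\rfloor)_j$, and the right side is $\Lambda_{2,1}({}^s\xi)$. Replacing $\xi$ by ${}^s\xi$, we get
\begin{equation}\tag{2}
\Lambda_{2,1}(\xi)_j=\tr\lambda({}^s\xi)_j-\lfloor j/2\rfloor .
\end{equation}
Since transposition reverses dominance, (ii) follows. $\square$

\subsection{Shoji's formula}

For bipartitions $\xi,\eta$ of $n$, put
$$M_{\xi,\eta}=\sum_i\,[\,{\cal H}^{2i}IC(\bar C_\eta,{\cal E}_\eta)|_{C_\xi}:{\cal E}_\xi\,]\ t^{(\dim C_\eta-\dim C_\xi)/2-i}.$$
Its value at $t=1$ is the multiplicity $\mult$ of the introduction. We have $M_{\xi,\xi}=1$. For $\eta\neq\xi$, we have $M_{\xi,\eta}=0$ unless $\lambda(\xi)<\lambda(\eta)$. Lusztig's orthogonality relation \cite[Theorems 24.4 and 24.8]{L2} states that
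\begin{equation}\tag{1}
M^{\top}DM=G,\qquad G_{\xi,\eta}=\frac1{|W_n|}\sum_{g\in W_n}\frac{\rho_\xi(g)\rho_\eta(g)}{\det(1-tg)},
\end{equation}
for some matrix $D$ over $\mathbb Q(t)$ with $D_{\xi,\eta}=0$ unless $\lambda(\xi)=\lambda(\eta)$. The determinant is taken in the reflection representation.

\medskip

\noindent{\bf Remark.} This is the equation ${}^t\Pi\Lambda\Pi=\Omega$ of \cite{L2}, restricted to the block $k$. Here $t$ is the inverse of the cardinality of the finite field, and the powers $t^{\dim C_\xi/2}$ and a common scalar have been absorbed into $M$ and $D$. As usual, the stalk multiplicities over $\mathbb C$ are those in large characteristic.

\stmt{Proposition}{Suppose that all parts of $\lambda(\xi_0)$ are even, and let $w$ be the word of $\xi_0$. Then $K_w=\sum_\eta M_{\xi_0,\eta}\,s_\eta$.}

Proof. Identify class functions on $W_n$ with symmetric functions of degree $n$ by the isometry $\rho_\xi\mapsto s_\xi$ \cite[I, Appendix B]{M}. The indicator function of a conjugacy class becomes a multiple of a product, with a factor $P_i[X]+P_i[Y]$ for each positive cycle of length $i$ and a factor $P_i[X]-P_i[Y]$ for each negative one. The map $\phi$ multiplies these factors by $1-t^i$ and $1+t^i$ respectively. So $\phi$ is multiplication by the class function $\det(1-tg)$, and its matrix is $G^{-1}$.

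Put $K=\sum_\eta M_{\xi_0,\eta}s_\eta$ and let $V$ be as in 2.3. By Lemma 3.1(i), $V$ is spanned by the $s_\eta$ with $\lambda(\eta)\leq\lambda(\xi_0)$. Hence $K-s_{\xi_0}$ is orthogonal to $V$. The coefficients of $\phi K$ form the row $\xi_0$ of $MG^{-1}$, and $MG^{-1}=D^{-1}(M^\top)^{-1}$ by (1). The entry $(\xi_0,\eta)$ of this last matrix vanishes unless $\lambda(\eta)\leq\lambda(\xi_0)$. Hence $\phi K\in V$.

By Proposition 2.3, the difference $\Delta=K-K_w$ is orthogonal to $V$, and $\phi\Delta\in V$. Thus
$$0=\langle\Delta,\phi\Delta\rangle=\frac1{|W_n|}\sum_{g\in W_n}\Delta(g)^2\det(1-tg).$$
For real $t$ with $0<t<1$, all these determinants are positive. So $\Delta=0$. $\square$

\subsection{Proof of the two theorems}

Let $(\lambda,\epsilon)\in{\bf P}$ have only even parts, and let $k$ and $\xi_0$ correspond to it. Only pairs with the same $k$ can have nonzero multiplicity. By Proposition 3.2, $\mult(\lambda,\epsilon;\lambda(\xi),\epsilon(\xi))$ is the value at $t=1$ of the coefficient of $s_\xi$ in $K_w$, where $w$ is the word of $\xi_0$.

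Take $\xi^*$ from Proposition 2.2. Its multiplicity is $1$. Every other $\xi$ of nonzero multiplicity satisfies $\Lambda_{1,2}(\xi)<\Lambda_{1,2}(\xi^*)$ and $\Lambda_{2,1}(\xi)<\Lambda_{2,1}(\xi^*)$. By Lemma 3.1, this means that
$$\lambda(\xi)<\lambda(\xi^*)\qquad\text{and}\qquad\lambda({}^s\xi)>\lambda({}^s\xi^*).$$
So the pairs
$$(\lambda^{max},\epsilon^{max})=(\lambda(\xi^*),\epsilon(\xi^*)),\qquad(\lambda^{min},\epsilon^{min})=(\lambda({}^s\xi^*),\epsilon({}^s\xi^*))$$
have the required properties, and the involution exchanges them. They are unique because, in either theorem, two distinct solutions would each lie strictly above the other. $\square$

\section{Explicit computation of the extremal pairs}

Keep the notation of 3.3 and 2.2. The bipartition $\xi^*=(\nu^*,\mu^*)$, and with it both extremal pairs, is read from the values of $F_w$ along ${\cal R}$. The increments of $F_w$ on the steps $(1,0)$ are the parts of $\nu^*$, and its increments on the steps $(0,1)$ are the parts of $\mu^*$. A recursive rule for $(\lambda^{max},\epsilon^{max})$ is given in \cite[\S6]{W1}. The game gives closed formulas for both partitions.

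\stmt{Proposition}{All parts of $\lambda^{max}$ are even. For every $c\geq0$, writing $e=a-b$, we have
\begin{align*}
S_c(\lambda^{max})&=\max_{a+b=c}\bigl(2F_w(a,b)+2ke-e(e-1)\bigr),\\
S_c(\tr\lambda^{min})&=\max_{a+b=c}\bigl(2F_w(a,b)+ke-\lfloor(e-1)^2/4\rfloor\bigr).
\end{align*}}

Proof. Suppose that two terms of $\Lambda_{1,2}(\xi^*)$ are equal, say $\nu^*_a+k+1-2a=\mu^*_{b+1}-k-2(b+1)$. Then the maximum in 1.1(1) for $c=a+b$ is attained at both $(a,b)$ and $(a-1,b+1)$. Since equality holds in 2.2(4) for $\xi^*$, both points maximize $\Phi$ on this line. By 2.2(3) they lie in ${\cal Q}$, so $\nu^*_a=\mu^*_{b+1}=0$. The two terms then have different parities, a contradiction. Thus $\xi^*$ is regular, and the parts of $\lambda^{max}$ are even.

Now 3.1(1) and 3.1(2) give
$$S_c(\lambda^{max})=2S_c(\Lambda_{1,2}(\xi^*))+c(c+1),\qquad S_c(\tr\lambda^{min})=S_c(\Lambda_{2,1}(\xi^*))+\lfloor c^2/4\rfloor .$$
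It remains to use equality in 2.2(4) and the identities
$$2E_2(a,b)+c(c+1)=2ke-e(e-1),\qquad E_1(a,b)+\lfloor c^2/4\rfloor=ke-\lfloor(e-1)^2/4\rfloor.\quad\square$$

\medskip

\noindent{\bf Example.} Take $\lambda=(10,8,6,4,2)$, with $\epsilon=-1$ exactly on the parts $8$ and $6$. Then $k=0$, $\xi_0=((5,5,1),(2,2))$ and $w=(+,5)(+,5)(-,2)(-,2)(+,1)$. The walk is $0,1,2,1,0,1$, so ${\cal R}=\{(0,0),(1,0),(2,0)\}$. We find $F_w(1,0)=8$ and $F_w(2,0)=15$. Hence $\xi^*=((8,7),\emptyset)$, $\lambda^{max}=(16,12,2)$ and $\tr\lambda^{min}=(16,14)$.

\end{document}
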